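\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\newcommand\vk{{\vec k}}
\newcommand\vp{{\vec p\,}}
\newcommand\vq{{\vec q\,}}
\newcommand\vn{{\vec n}}
\newcommand\vu{{\vec u}}
\newcommand\vx{{\vec x}}
\newcommand\vy{{\vec y\,}}
\newcommand\vX{{\vec X}}
\newcommand\vxi{{\vec\xi}}
\newcommand\vPi{{\vec\Pi}}
\newcommand\sel{\sigma_{\rm el}}
\newcommand\stot{\sigma_{\rm tot}}
\newcommand\CZ{{\cal Z}}

\title{Entanglement Entropy in Elastic Scattering\\ without Regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The existing cross-section formulas for the von Neumann entanglement entropy of
two scattered particles contain a regulator fixed by prescription. We remove it.
For wide incoming wave packets of arbitrary shape and any smooth amplitude, we
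prove a limit law for the whole entanglement spectrum, in the elastic channel and
in every inelastic two-body channel. It yields the von Neumann entropy, including
its constant term, and the R\'enyi entropies of all positive orders. For the
particles that have interacted, the volume-regularized formula of Peschanski and
Seki holds once the total cross section in it is replaced by an explicit area
determined by the packets. For the complete elastic state, exactly one R\'enyi
entropy has a finite non-zero plane-wave limit: the one of order $1/2$, which is
the logarithmic negativity. For equal masses and packets of equal density, its
minimal limit is $2\ln\bigl(1+\frac{k}{2\pi}\int d\Omega\sqrt{d\sel/d\Omega}\bigr)$,
attained by Gaussian packets. For the proton-proton diffraction peak this equals
$2\ln(1+4\sel/\stot)$.
\end{abstract}

\section{Introduction}

Two particles prepared independently leave a collision in an entangled state. Can
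the amount of entanglement be computed from cross sections, with no further
prescription? We answer this question for two-body final states.

Peschanski and Seki \cite{PS16} expressed the momentum-space entanglement entropy
through the partial waves of the S-matrix. Their expression contains the divergent
volume $V=\sum_\ell(2\ell+1)$. In Ref.~\cite{PS19} they proposed to replace $V$ by
$k^2\stot/\pi$, where $k$ is the center-of-mass momentum, and obtained
\begin{align}
\tilde S_{\rm EE}=-\int dt\,\frac1\sel\frac{d\sel}{dt}
\ln\biggl(\frac{4\pi}{\stot\sel}\frac{d\sel}{dt}\biggr)\,. \label{PS}
\end{align}
This volume-regularization is stated there as an assumption, and the two cut-offs
tried in its place give results that differ by up to a factor of two.
Eq.~\eqref{PS} has since been applied to further data \cite{RM} and extended to
inelastic two-body channels \cite{PS26}.

A regulator is also present in other recent treatments. Sou, Wang and Zhang
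\cite{SWZ} use a space-time box. Zheng and Gu \cite{ZG} use a free angular
resolution $\Delta\Omega$. They suggest that the transverse area of a wave packet
might supply this resolution, and note the obstacle: the reduced density matrix is
then no longer diagonal in momentum. With wave packets, Low and Yin \cite{LY} have
shown that the R\'enyi entropies of integer order $\ge2$ are proportional to $\sel$
divided by the area of the packets. That result has a pole at order one, so it does
not give the von Neumann entropy. Ref.~\cite{PS26} observes that its own R\'enyi
entropy is not proportional to $\sel$, and leaves the discrepancy open.

Several non-relativistic works are also related to ours. The purity after a
three-dimensional collision of Gaussian packets was obtained in
Refs.~\cite{WLC,Weder}, and Ref.~\cite{WLC} already found the ratio of cross
section to area. Refs.~\cite{HH} showed in one dimension that kinematics alone
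entangles the reflected wave; a counterpart of this effect appears below at each
scattering angle. Ref.~\cite{NVR} studied the time evolution of the entanglement
spectrum during a collision.

In this paper we determine the entanglement spectrum for packets of size
$L\to\infty$. The scattered wave has of order $L^2$ significant Schmidt weights,
each of order $L^{-4}$, and Eq.~\eqref{law} gives their limiting distribution. The
entropies follow with no cut-off, no expansion in a coupling and no continuation
in a replica index. The strategy of passing from traces of powers to a spectral
distribution is the classical one of Szeg\H{o}-type limit theorems \cite{KMS}.

The paper is organized as follows. In Section 2 we derive the limit law and the
entropies, and identify the measure of entanglement that survives the plane-wave
limit. In Section 3 we evaluate the formulas for Gaussian packets and for forward
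scattering, and compare them with Eq.~\eqref{PS} in proton-proton scattering.
Section 4 contains a summary and the limitations of the results.

\section{Formulation of entanglement entropy for wave packets}

We first define the final states. We then compute the spectrum of the scattered
wave, from which all the entropies are obtained.

\subsection{Density matrix}

Consider a channel $AB\to A'B'$ of massive, spinless, distinguishable particles at
center-of-mass energy $\sqrt s$. Any number of other channels may be open. The
incoming particles have momenta close to $\pm\vk=\pm k\hat z$, $k>0$, and speeds
$v_A,v_B$. The outgoing ones have momentum $k'>0$ and speeds $v'_A,v'_B$. We put
$v=v_A+v_B$ and $v'=v'_A+v'_B$. In the elastic channel the primes can be dropped.

Our only dynamical assumption is that \emph{the invariant amplitude ${\cal M}$ is
a $C^\infty$ function of the energy near $\sqrt s$ and of $\cos\theta\in[-1,1]$,
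and that the cross section $\sigma$ of the channel is not zero.} This is the usual
situation for short-range forces away from thresholds.

Let $\phi_A,\phi_B$ be normalized Schwartz functions of a dimensionless position
$\vX=(\vX_\perp,z)$, and let $\hat\phi_A,\hat\phi_B$ be their unitary Fourier
transforms. With the measure $d^3p\,d^3q$, the initial wave function is
$\psi_{\rm in}=\psi_A(\vp)\psi_B(\vq)$, where
\begin{align}
\psi_A=L^{3/2}\hat\phi_A\bigl(L(\vp-\vk)\bigr)\,w(\vp-\vk)\,,\qquad
\psi_B=L^{3/2}\hat\phi_B\bigl(L(\vq+\vk)\bigr)\,w(\vq+\vk)\,.
\end{align}
The fixed smooth function $w$ equals one near the origin and is supported in a
small ball. It keeps the tails of the packets in the energy range covered by our
assumption. It changes the norm by less than any power of $1/L$ and drops out of
all the results. The transverse densities of the packets define the area $\Sigma$,
\begin{align}
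\varrho_{A,B}(\vX_\perp)=\int dz\,|\phi_{A,B}|^2\,,\qquad
I=\int d^2X_\perp\,\varrho_A\varrho_B\,,\qquad \Sigma=\frac{L^2}{I}\,.
\end{align}
Thus $1/\Sigma$ is the luminosity of one crossing. We assume $I>0$, so that the
packets meet. All limits $L\to\infty$ are taken at fixed $s$ and fixed profiles.

The scattered wave is
\begin{align}
\psi_{\rm sc}(\vp,\vq)=\int d^3p_0\,d^3q_0\;\delta^{(4)}(p+q-p_0-q_0)\;h\;
\psi_{\rm in}(\vec p_0,\vec q_0)\,,\quad
h=\frac{i{\cal M}}{16\pi^2\sqrt{E_AE_BE_{A'}E_{B'}}}\,. \label{sc}
\end{align}
Let $h(\vn)$ be the value of $h$ for $(\vk,-\vk)\to(k'\vn,-k'\vn)$. From
$d\sigma/d\Omega=k'|{\cal M}|^2/(64\pi^2sk)$, $v=k\sqrt s/(E_AE_B)$ and the similar
relation for $v'$, one finds
\begin{align}
|h(\vn)|^2=\frac{vv'}{(2\pi)^4}\,D(\vn)\,,\qquad
D(\vn)\equiv\frac{4\pi^2}{k'^2}\frac{d\sigma}{d\Omega}\,. \label{D}
\end{align}
In the elastic channel $D=4\pi\,d\sel/dt$.

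We regard a wave function $\psi(\vp,\vq)$ as the kernel of an operator. The reduced
density matrix is then $\rho_A=\psi\psi^\dagger/\tr\psi\psi^\dagger$. Its von
Neumann entropy is $-\tr\rho_A\ln\rho_A$, and its R\'enyi entropy of order $\alpha$
is $(1-\alpha)^{-1}\ln\tr\rho_A^\alpha$.

In the elastic channel two states must be distinguished,
\begin{align}
\psi_{\rm el}=\psi_{\rm in}+\psi_{\rm sc}\,,\qquad
\psi_{\rm int}=Q\psi_{\rm el}=Q\psi_{\rm sc}\,,
\end{align}
where $Q$ projects particle $A$ on the orthogonal complement of $\psi_A$. The first
is the complete elastic state, with entropies $S_{\rm EE}$ and $S_{\rm RE}(\alpha)$.
The second is the state given that $A$ has left its incoming packet, with entropies
$S^{\rm int}_{\rm EE}$ and $S^{\rm int}_{\rm RE}(\alpha)$. It implements by a
measurement the restriction to interacting states which motivates
Ref.~\cite{PS19}. In an inelastic channel we set $\psi_{\rm int}=\psi_{\rm sc}$.

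\subsection{Entanglement spectrum}

Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of
$\psi_{\rm sc}\psi_{\rm sc}^\dagger$. In the derivation we use units with $k'=1$ and
write $\epsilon=1/L$. The integer $N$ is arbitrarily large. Constants $C$ may depend
on $N$, but not on $\epsilon$.

\subsubsection{The scattered wave}

The map $(\vec p_0,\vec q_0)\mapsto(\vec p_0+\vec q_0,\,E_A+E_B-\sqrt s,\,
\vec p_{0\perp})$ has a Jacobian of modulus $v>0$ at $(\vk,-\vk)$. We take the
support of $w$ so small that the map is a diffeomorphism on a neighborhood of the
support of $\psi_{\rm in}$. We write its inverse as
$(\vec p_0-\vk,\vec q_0+\vk)=\Xi(\,\cdot\,)$, with $\Xi(0)=0$, and define
\begin{align}
\vPi=\frac{\vp+\vq}\epsilon\,,\qquad
\omega=\frac{E_{A'}(\vp)+E_{B'}(\vq)-\sqrt s}\epsilon\,,\qquad
Y=(\vPi,\omega,\vx_\perp)\,.
\end{align}
Integrating the $\delta$-function in Eq.~\eqref{sc} and putting
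$\vec p_{0\perp}=\epsilon\vx_\perp$, we obtain exactly
\begin{align}
\psi_{\rm sc}=\frac1\epsilon\int d^2x_\perp\,J(\vp,\vq,\epsilon\vx_\perp)\,
(\hat\phi_A\otimes\hat\phi_B)\bigl(\Xi_\epsilon(Y)\bigr)\,,\qquad
\Xi_\epsilon(Y)=\frac{\Xi(\epsilon Y)}\epsilon\,. \label{exact}
\end{align}
Here $J$ is the product of $h$, the two factors $w$ and the Jacobian of $\Xi$. It is
smooth, compactly supported and independent of $\epsilon$, and
$J(\vn,-\vn,0)=h(\vn)/v$. For a small support of $w$, energy-momentum conservation
gives $|\vp|,|\vq|\in[\frac12,\frac32]$ on the support of $J$.

On this support $|\Xi_\epsilon(Y)|\ge|Y|/C$, the derivatives of $\Xi_\epsilon$ of
each order $\ge1$ are bounded uniformly in $\epsilon$, and
$\Xi_\epsilon(Y)=\Xi'(0)Y+O(\epsilon|Y|^2)$. Moreover $\epsilon\partial_\vp\vPi$ and
$\epsilon\partial_\vp\omega$ are smooth and independent of $\epsilon$. Since the
profiles are Schwartz functions, for every multi-index $\gamma$
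\begin{align}
|(\epsilon\partial_\vp)^\gamma\psi_{\rm sc}|\le
C\epsilon^{-1}\bigl(1+|\vPi|+|\omega|\bigr)^{-N}\,. \label{decay}
\end{align}

Next we introduce polar variables for each particle,
\begin{align}
\vp=(1+\epsilon a)\,\vn\,,\qquad \vq=-(1+\epsilon a')\,\vn'\,.
\end{align}
We define $\vu\perp\vn$ by $\vn'=\exp_\vn(-\epsilon\vu)$, where $\exp_\vn$ is the
exponential map of the unit sphere. Then $\epsilon|\vu|\le\pi$ is the angle between
$\vn$ and $\vn'$, and
\begin{align}
d\Omega'=\epsilon^2\,\frac{\sin\epsilon|\vu|}{\epsilon|\vu|}\,d^2u\,. \label{jac}
\end{align}
Let $R=1+|a|+|a'|+|\vu|$. We have
$|\vPi|^2=(a-a')^2+|\vp||\vq|\,|\vn-\vn'|^2/\epsilon^2$. By the mean value theorem,
$\omega$ is a linear combination of $a$ and $a'$ with positive coefficients, which
are bounded above and below on the support. Hence $R\le C(1+|\vPi|+|\omega|)$ there.

Define an operator on $L^2(S^2\times\mathbb R,d\Omega\,da)$ by the kernel
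\begin{align}
M(\vn,a;\vn',a')=\epsilon^{-1}|\vp||\vq|\,\psi_{\rm sc}(\vp,\vq)\,,
\end{align}
extended by zero when $a$ or $a'$ is below $-1/\epsilon$. Because
$d^3p=\epsilon|\vp|^2da\,d\Omega$, the non-zero eigenvalues of $MM^\dagger$ are
$x_j=L^4\mu_j$. Eq.~\eqref{decay} becomes
\begin{align}
|{\cal D}M|\le C\epsilon^{-2}R^{-N}\,, \label{bound}
\end{align}
where ${\cal D}$ is any fixed product, possibly empty, of the operators $a$,
$\partial_a$ and $\epsilon\,\vn\times\partial_\vn$. By Eqs.~\eqref{jac} and
\eqref{bound}, the integral of $|M|$ over either of its two arguments is bounded
uniformly. The Schur test then gives $\|M\|\le C$, that is,
\begin{align}
\mu_1\le CL^{-4}\,. \label{top}
\end{align}

The leading term of the kernel is
\begin{align}
\epsilon^2M&=h(\vn)\,F\bigl(\vu+(a-a')\vn,\;v'_Aa+v'_Ba'\bigr)+O(\epsilon R^{-N})\,,
\label{lead}\\
F(\vPi,\omega)&=\int d^3x\,d^3y\;\delta^{(3)}(\vx+\vy-\vPi)\,
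\delta(v_Ax_z-v_By_z-\omega)\,\hat\phi_A(\vx)\hat\phi_B(\vy)\,. \label{F}
\end{align}
Indeed, $F=v^{-1}\int d^2x_\perp(\hat\phi_A\otimes\hat\phi_B)(\Xi'(0)Y)$, and the
arguments of $F$ in Eq.~\eqref{lead} differ from $(\vPi,\omega)$ by
$O(\epsilon R^2)$. In the region $R+|\vx_\perp|\le\epsilon^{-1/2}$, Taylor's formula
bounds the difference of the two $\vx_\perp$-integrands by
$C\epsilon(R+|\vx_\perp|)^{-N}$. Outside this region each integrand obeys that bound
separately, by its rapid decay.

\subsubsection{Integer moments}

For an integer $m\ge1$, with the index $m+1$ identified with $1$,
\begin{align}
\tr(MM^\dagger)^m=\int\prod_{i=1}^m d\Omega_i\,da_i\,d\Omega'_i\,da'_i\;
M(\vn_i,a_i;\vn'_i,a'_i)\,M^*(\vn_{i+1},a_{i+1};\vn'_i,a'_i)\,.
\end{align}
Put $\vn_1=\vn$, and write the other $2m-1$ directions as
$\vn_i=\exp_\vn(\epsilon\vu_i)$ and $\vn'_i=\exp_\vn(\epsilon\vu'_i)$, with
$\vu_1=0$. The measures give $\epsilon^{4m-2}$ and the kernels give
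$\epsilon^{-4m}$. By the triangle inequality on the sphere, each of
$|\vu_i|,|\vu'_i|,|a_i|,|a'_i|$ is at most $2m$ times the largest of the $2m$ factors
$R$. So Eq.~\eqref{bound} provides an integrable majorant for
$\epsilon^2\tr(MM^\dagger)^m$, and we may take $\epsilon\to0$ under the integral.

In this limit $\epsilon^2M(\vn_i,a;\vn'_j,a')$ tends to the first term of
Eq.~\eqref{lead} with $\vu=\vu_i-\vu'_j$. The integrals over the plane $\vn^\perp$
become convolutions, and a Fourier transformation gives
\begin{align}
\lim_{\epsilon\to0}\epsilon^2\tr(MM^\dagger)^m
&=\int d\Omega\,|h(\vn)|^{2m}\int_{\vn^\perp}\frac{d^2\xi}{(2\pi)^2}\,
\tr\bigl(F_{\vn,\vxi}F_{\vn,\vxi}^\dagger\bigr)^m\,, \label{mom0}\\
F_{\vn,\vxi}(a,a')&=\int_{\vn^\perp}d^2u\;e^{i\vxi\cdot\vu}\,
F\bigl(\vu+(a-a')\vn,\;v'_Aa+v'_Ba'\bigr)\,.
\end{align}

The operator $F_{\vn,\vxi}$ on $L^2(\mathbb R)$ is simple in position space. By
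Eq.~\eqref{F}, the Fourier transform of $F$ is the product of the two moving packets,
\begin{align}
\Phi(T,\vX)\equiv\phi_A(\vX-v_AT\hat z)\,\phi_B(\vX+v_BT\hat z)
=\int\frac{d^3\Pi\,d\omega}{(2\pi)^3}\,e^{i\vPi\cdot\vX-i\omega T}F(\vPi,\omega)\,.
\end{align}
We therefore define the kernel
\begin{align}
K_{\vn,\vxi}(r,r')=\sqrt{\frac v{v'}}\;\Phi(T,\vxi+\zeta\vn)\,,\qquad
r=\zeta-v'_AT\,,\quad r'=\zeta+v'_BT\,, \label{K}
\end{align}
and the operator $W_{\vn,\vxi}=K_{\vn,\vxi}K_{\vn,\vxi}^\dagger$. Physically, a
collision at $(T,\vxi+\zeta\vn)$ emits two particles along the line through $\vxi$
with direction $\vn$, and $r,r'$ are their positions on this line extrapolated to
time zero.

We have $ar-a'r'=(a-a')\zeta-(v'_Aa+v'_Ba')T$, and the arguments of $F$ satisfy
$d^3\Pi\,d\omega=v'\,d^2u\,da\,da'$. It follows that
\begin{align}
\int\frac{da\,da'}{2\pi}\,e^{iar-ia'r'}F_{\vn,\vxi}(a,a')
=\frac{(2\pi)^2}{\sqrt{vv'}}\,K_{\vn,\vxi}(r,r')\,.
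\end{align}
This transformation is unitary in each argument and preserves singular values.
Using Eq.~\eqref{D}, we rewrite Eq.~\eqref{mom0} as
\begin{align}
\lim_{\epsilon\to0}\epsilon^2\sum_jx_j^m
=\int\frac{d\Omega}{4\pi^2}\int_{\vn^\perp}d^2\xi\;
\tr\bigl(D(\vn)W_{\vn,\vxi}\bigr)^m\,. \label{mom}
\end{align}

For $m=1$, Eqs.~\eqref{jac} and \eqref{lead} show that the limit is reached with an
error $O(\epsilon)$. Since $dr\,dr'=v'\,d\zeta\,dT$, we have for every $\vn$
\begin{align}
\int d^2\xi\,\tr W_{\vn,\vxi}=v\int dT\,d^3X\,|\Phi|^2=I\,. \label{trW}
\end{align}
The scattering probability is thus the cross section times the luminosity, as it
must be:
\begin{align}
\sum_j\mu_j=\frac\sigma\Sigma+O(L^{-3})\,. \label{prob}
\end{align}

\subsubsection{Small eigenvalues}

The limits \eqref{mom} do not yet determine the entropy, because a large number of
very small eigenvalues could contribute to it. We exclude this by proving
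\begin{align}
\epsilon^2\sum_jx_j^\beta\le C_\beta\qquad\text{for every }0<\beta<1\,. \label{small}
\end{align}

Consider $H=-\epsilon^2\Delta_{S^2}-\partial_a^2+a^2$, with orthonormal eigenvectors
$e_i$ and eigenvalues $\Lambda_i$. The latter are $\epsilon^2\ell(\ell+1)+2j+1$, with
$\ell,j\ge0$ and multiplicity $2\ell+1$. Hence $\Lambda_i\ge1$ and
$\sum_i\Lambda_i^{-3}\le C\epsilon^{-2}$. Let
$d_i=\langle e_i|MM^\dagger|e_i\rangle$. The sum $\sum_i\Lambda_i^{2N}d_i$ is the
integral of $|H^NM|^2$ over both arguments, which is at most $C\epsilon^{-2}$ by
Eqs.~\eqref{jac} and \eqref{bound}. Choose $N$ with $2N\beta/(1-\beta)\ge3$. The
concavity of $x^\beta$ and H\"older's inequality give
\begin{align}
\sum_jx_j^\beta\le\sum_id_i^\beta\le
\Bigl(\sum_i\Lambda_i^{2N}d_i\Bigr)^{\beta}
\Bigl(\sum_i\Lambda_i^{-2N\beta/(1-\beta)}\Bigr)^{1-\beta}\le C\epsilon^{-2}\,,
\label{holder}
\end{align}
which is Eq.~\eqref{small}.

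\subsubsection{The limit law}

Let $\nu_\epsilon=\epsilon^2\sum_j\delta_{x_j}$. Let $\nu$ be the counting measure of
the non-zero eigenvalues of $D(\vn)W_{\vn,\vxi}$, integrated with
$d\Omega\,d^2\xi/4\pi^2$. These measures are carried by one bounded interval $(0,C]$.

Suppose first that $G$ is continuous and vanishes near zero. We approximate $G(x)/x$
uniformly by polynomials, and Eq.~\eqref{mom} gives
$\int G\,d\nu_\epsilon\to\int G\,d\nu$. Letting such functions increase to $x^\beta$,
we see that $\nu$ also satisfies $\int x^\beta d\nu\le C_\beta$.

Now suppose only that $G$ is continuous and $|G(x)|\le Cx^{2\beta}$. We split it into
a continuous function vanishing near zero and a remainder which is supported in
$[0,\delta]$ and bounded by $|G|$. The remainder contributes at most
$CC_\beta\delta^\beta$ to both integrals, uniformly in $\epsilon$. We let
$\epsilon\to0$ and then $\delta\to0$. Restoring $k'$, we have proved the following.

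\medskip\noindent{\bf Theorem.} {\it For every continuous function $G$ on
$[0,\infty)$ which vanishes at zero at least as fast as some positive power,}
\begin{align}
\lim_{L\to\infty}\frac1{L^2}\sum_jG(L^4\mu_j)
=\frac{k'^2}{4\pi^2}\int d\Omega\int_{\vn^\perp}d^2\xi\;
\tr G\biggl(\frac{4\pi^2}{k'^2}\frac{d\sigma}{d\Omega}\,W_{\vn,\vxi}\biggr)\,.
\label{law}
\end{align}

The dynamics enters only through $d\sigma/d\Omega$. The operator $W_{\vn,\vxi}$ is
fixed by the incoming packets and the kinematics.

\subsection{Entanglement entropy}

We denote by $\langle\,\cdot\,\rangle$ the angular average with weight
$\sigma^{-1}d\sigma/d\Omega$, and introduce the wave-packet factors
\begin{align}
\kappa_\alpha(\vn)=\int d^2\xi\,\tr W_{\vn,\vxi}^\alpha\,,\qquad
\chi(\vn)=-\frac1I\int d^2\xi\,\tr\Bigl(W_{\vn,\vxi}\ln\frac{W_{\vn,\vxi}}{I^2}\Bigr)\,.
\label{factors}
\end{align}
They are finite and continuous in $\vn$ and in the four speeds. Indeed, $K$ is a
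Schwartz function of $(\vxi,r,r')$ which depends continuously on these parameters.
The argument of Eq.~\eqref{holder} with $H=-\partial_r^2+r^2$ gives
$\tr W^\beta\le C_\beta(1+|\vxi|)^{-3}$ locally uniformly, for every $\beta>0$. This
controls both the small eigenvalues and the large $\vxi$. Also $\kappa_\alpha>0$, by
Eq.~\eqref{trW}.

Taking $G=x^\alpha$ in Eq.~\eqref{law}, we find for all $\alpha>0$
\begin{align}
\sum_j\mu_j^\alpha=L^{2-4\alpha}\bigl(Z_\alpha+o(1)\bigr)\,,\qquad
Z_\alpha=\frac{k'^2}{4\pi^2}\int d\Omega\,D^\alpha\kappa_\alpha>0\,. \label{Z}
\end{align}
Next we take $G=-x\ln x$ and use $-\mu\ln\mu=L^{-4}G(L^4\mu)+\mu\ln L^4$. With
Eq.~\eqref{prob} and $L^4=I^2\Sigma^2$, this gives
\begin{align}
-\sum_j\mu_j\ln\mu_j=\frac\sigma\Sigma
\Bigl\langle\ln\frac{\Sigma^2}D+\chi\Bigr\rangle+o(L^{-2})\,. \label{mulog}
\end{align}

It remains to pass from $\psi_{\rm sc}$ to $\psi_{\rm el}$ and $\psi_{\rm int}$. Each
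differs from $\psi_{\rm sc}$ by an operator of rank at most one. By the min-max
principle, the $(j+1)$-th singular value of either of two such operators is at most
the $j$-th singular value of the other. So the eigenvalues
$\lambda_0\ge\lambda_1\ge\cdots$ of $\psi_{\rm el}\psi_{\rm el}^\dagger$, numbered
from zero, satisfy
\begin{align}
\mu_{j+2}\le\lambda_j\le\mu_j\qquad(j\ge1)\,. \label{inter}
\end{align}
Since $\|Q\|=1$, the eigenvalues of $\psi_{\rm int}\psi_{\rm int}^\dagger$, numbered
from one, satisfy the same inequalities. For an increasing function $f\ge0$, the sums
$\sum_{j\ge1}f(\lambda_j)$ and $\sum_jf(\mu_j)$ then differ by at most $2f(\mu_1)$. By
Eq.~\eqref{top}, this is $O(L^{-4\alpha})$ for $f=\mu^\alpha$. It is
$O(L^{-4}\ln L)$ for $f=-\mu\ln\mu$, which increases on $[0,1/e]$. Therefore
Eqs.~\eqref{prob}, \eqref{Z} and \eqref{mulog} also hold for the spectrum of
$\psi_{\rm int}\psi_{\rm int}^\dagger$, and for the $\lambda_j$ with $j\ge1$.

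\subsubsection{The interacting state}

Dividing the eigenvalues by their sum \eqref{prob}, we obtain in any two-body channel
\begin{align}
S^{\rm int}_{\rm EE}&=\Bigl\langle\ln\frac{\sigma\Sigma}D+\chi\Bigr\rangle+o(1)\,,
\label{Sint}\\
S^{\rm int}_{\rm RE}(\alpha)&=\ln L^2+\frac1{1-\alpha}\ln\frac{Z_\alpha}{Z_1^\alpha}
+o(1)\,. \label{Rint}
\end{align}
In the elastic channel the first formula reads
\begin{align}
S^{\rm int}_{\rm EE}=-\int_{-4k^2}^0dt\,\frac1\sel\frac{d\sel}{dt}
\ln\biggl(\frac{4\pi}{\Sigma_{\rm eff}\,\sel}\frac{d\sel}{dt}\biggr)+o(1)\,,\qquad
\Sigma_{\rm eff}=\Sigma\,e^{\langle\chi\rangle}\,. \label{new}
\end{align}
This is Eq.~\eqref{PS} with $\Sigma_{\rm eff}$ in place of $\stot$. The volume of
Ref.~\cite{PS19} and the angular resolution of Ref.~\cite{ZG} are thereby determined:
\begin{align}
V=\frac{4\pi}{\Delta\Omega}=\frac{k^2\Sigma_{\rm eff}}\pi\,. \label{V}
\end{align}

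\subsubsection{The complete elastic state}

The only non-zero singular value of $\psi_{\rm in}$ is its norm. Adding
$\psi_{\rm sc}$ changes it by at most $\sqrt{\mu_1}$, so $\lambda_0=1+O(L^{-2})$ and
${\cal N}\equiv\sum_{j\ge0}\lambda_j=1+O(L^{-2})$. The largest eigenvalue of $\rho_A$
is therefore
\begin{align}
\frac{\lambda_0}{\cal N}=1-\frac1{\cal N}\sum_{j\ge1}\lambda_j
=1-\frac\sel\Sigma+O(L^{-3})\,.
\end{align}
Adding its contribution to Eqs.~\eqref{mulog} and \eqref{Z}, we find
\begin{align}
S_{\rm EE}&=\frac\sel\Sigma\biggl[1+\langle\chi\rangle
-\Bigl\langle\ln\Bigl(\frac{4\pi}{\Sigma^2}\frac{d\sel}{dt}\Bigr)\Bigr\rangle
+o(1)\biggr]\,, \label{Sfull}\\
\tr\rho_A^\alpha&=1-\alpha\frac\sel\Sigma+O(L^{-3})
+L^{2-4\alpha}\bigl(Z_\alpha+o(1)\bigr)\,. \label{trfull}
\end{align}

\subsection{Plane-wave limit}

Comparing the terms of Eq.~\eqref{trfull}, we obtain as $L\to\infty$
\begin{align}
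S_{\rm RE}(\alpha)=\begin{cases}
\dfrac\alpha{\alpha-1}\,\dfrac\sel\Sigma\,\bigl(1+o(1)\bigr)&(\alpha>1)\,,\\[3mm]
\dfrac{Z_\alpha}{1-\alpha}\,L^{2-4\alpha}\bigl(1+o(1)\bigr)&(\frac12<\alpha<1)\,,\\[3mm]
2\ln(1+Z_{1/2})+o(1)&(\alpha=\frac12)\,,\\[1mm]
\dfrac1{1-\alpha}\ln\bigl(Z_\alpha L^{2-4\alpha}\bigr)+o(1)&(0<\alpha<\frac12)\,.
\end{cases}\label{cases}
\end{align}
For integer $\alpha$ the first line is the area law of Ref.~\cite{LY}. Together with
Eq.~\eqref{Sfull}, the result shows that the entropy tends to zero for
$\alpha>\frac12$ and to infinity for $\alpha<\frac12$. \emph{Only the order $\frac12$
has a finite non-zero limit.} For a pure state $\rho$, this entropy equals the
logarithmic negativity $\ln\|\rho^{T_B}\|_1$, where $T_B$ is the partial transpose
\cite{VW}. We call its limit $E_N$:
\begin{align}
E_N=2\ln\biggl(1+\frac k{2\pi}\int d\Omega\,\sqrt{\frac{d\sel}{d\Omega}}\;
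\kappa_{1/2}(\vn)\biggr)\,,\qquad
\kappa_{1/2}(\vn)=\int d^2\xi\,\|K_{\vn,\vxi}\|_1\,. \label{EN}
\end{align}

The size of the packets has disappeared. To eliminate their shape as well, suppose
that they have the same density when they cross, $|\phi_A|=|\phi_B|$. For any
multiplication $U$ by a phase function we have $\|K\|_1\ge|\tr UK|$, and hence
$\|K\|_1\ge\int dr\,|K(r,r)|$. In Eq.~\eqref{K}, $r=r'$ means $T=0$. Therefore
$\kappa_{1/2}(\vn)\ge\int d^3X\,|\phi_A\phi_B|=1$, and
\begin{align}
E_N\ge2\ln(1+\CZ)\,,\qquad
\CZ\equiv\frac k{2\pi}\int d\Omega\,\sqrt{\frac{d\sel}{d\Omega}}
=\int_{-4k^2}^0dt\,\sqrt{\frac1{4\pi}\frac{d\sel}{dt}}\,. \label{min}
\end{align}
We show in Section \ref{gauss} that, for equal masses, Gaussian packets give equality
for every amplitude. In that case $2\ln(1+\CZ)$ is the exact minimum of $E_N$ over
packets of equal density. It depends on the measured differential cross section alone.

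\section{Evaluation of the entanglement entropy}

\subsection{Wave-packet factors}

\subsubsection{Gaussian packets}\label{gauss}

Consider elastic scattering with $m_A=m_B$, and
\begin{align}
\phi_A=\phi_B\propto\exp\Bigl(-\frac{X_\perp^2}4-\frac{z^2}{4\eta^2}\Bigr)\,.
\end{align}
The r.m.s.\ width is $L$ in each transverse direction and $\eta L$ along the beam.
Thus $I=1/4\pi$ and $\Sigma=4\pi L^2$. Here
$\Phi\propto\exp[-X_\perp^2/2-(z^2+v_A^2T^2)/2\eta^2]$, with $\zeta=(r+r')/2$ and
$v_AT=(r'-r)/2$. After a common $\vxi$-dependent shift of $r$ and $r'$, the kernel
\eqref{K} is a positive function of $\vxi$ times
\begin{align}
\exp\biggl(-\frac{g^2(r+r')^2+(r-r')^2}{8\eta^2}\biggr)\,,\qquad
g=\sqrt{\cos^2\theta+\eta^2\sin^2\theta}\,.
\end{align}
By Mehler's formula, the eigenvalues of this symmetric kernel are a positive constant
times $c^j$, $j\ge0$, with $c=(1-g)/(1+g)$. The eigenvalues of $W_{\vn,\vxi}$ are
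therefore
\begin{align}
I\,P(\vxi)\,(1-c^2)\,c^{2j}\,,
\end{align}
where $P=\tr W/I$ is the normalized marginal of $|\Phi|^2$ on the plane $\vn^\perp$.
It is a Gaussian with variances $1/2$ and $g^2/2$, so that
$\int P^\alpha=(\pi g)^{1-\alpha}/\alpha$ and $-\int P\ln P=\ln(\pi eg)$. Summing the
geometric series in Eq.~\eqref{factors}, we obtain
\begin{align}
\kappa_\alpha&=\frac{(\pi g)^{1-\alpha}}{\alpha(4\pi)^\alpha}\,
\frac{(1-c^2)^\alpha}{1-|c|^{2\alpha}}\,,\qquad\qquad \kappa_{1/2}=\max(1,g)\,,\\
\chi&=1+2\ln\frac{1+g}4+\frac{(1-g)^2}{2g}\ln\frac{1+g}{|1-g|}\,.
\end{align}

If $\eta\le1$, then $g\le1$ and $\kappa_{1/2}=1$ at all angles, so Eq.~\eqref{min} is
an equality. This covers both spherical and Lorentz-contracted packets. For example,
pure S-wave scattering with a real phase shift $\delta_0$ gives
$E_N=2\ln(1+2|\sin\delta_0|)$.

For spherical packets, $\eta=1$, we have $g=1$ at all angles, and
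\begin{align}
\chi=1-\ln4\,,\qquad\Sigma_{\rm eff}=\pi eL^2\,,\qquad V=e\,(kL)^2\,. \label{sph}
\end{align}
For $\eta\ne1$ the factor $\chi$ depends on the angle. No single value of $V$ or
$\Delta\Omega$ then reproduces the entropy for all amplitudes.

\subsubsection{Forward scattering}

Let the profiles and masses be arbitrary. If $\vn=\hat z$ and the outgoing speeds
equal the incoming ones, the kernel \eqref{K} is $\phi_A(\vxi,r)\phi_B(\vxi,r')$. Then
$W$ has rank one, with eigenvalue $\varrho_A\varrho_B$, and
\begin{align}
\chi(\hat z)=-\int d^2\xi\,\frac{\varrho_A\varrho_B}I\ln\frac{\varrho_A\varrho_B}{I^2}\,,
\qquad\kappa_{1/2}(\hat z)=\int d^2\xi\,\sqrt{\varrho_A\varrho_B}\,. \label{fwd}
\end{align}

Now let $s\to\infty$ after $L\to\infty$, so that all the speeds tend to one. If the
angular distribution of a channel concentrates at $\theta=0$, continuity implies that
$\langle\chi\rangle$ tends to the value \eqref{fwd}, which is the same for all such
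channels. The packets then cancel in the difference of the entropies \eqref{Sint} of
two channels. Since $k'/k\to1$, what remains is the difference of the Shannon
entropies of the two angular distributions. This proves, in that limit, the formula
proposed in Ref.~\cite{PS26} for the difference between inelastic and elastic
entropies.

Similarly, if the normalized weight $\sqrt{d\sel/d\Omega}\,d\Omega$ concentrates at
$\theta=0$, then $Z_{1/2}/\CZ\to1$ for all packets with $\varrho_A=\varrho_B$,
Gaussian or not.

\subsection{Application: the diffraction peak in proton-proton scattering}

We use the same model as Ref.~\cite{PS19}. Spin, exchange symmetry and the Coulomb
force are neglected, and
\begin{align}
\frac{d\sel}{dt}=\frac{\stot^2}{16\pi}e^{Bt}\,,\qquad B=\frac{\stot^2}{16\pi\sel}\,.
\end{align}
We drop terms exponentially small in $Bk^2$. Then $\langle Bt\rangle=-1$ and
$\CZ=\stot/4\pi B=4\sel/\stot$. For spherical Gaussian packets,
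Eqs.~\eqref{new}, \eqref{Sfull}, \eqref{EN} and \eqref{sph} give
\begin{align}
S^{\rm int}_{\rm EE}&=2+\ln\frac{L^2}{4B}+o(1)\,, \label{pp1}\\
S_{\rm EE}&=\frac\sel\Sigma\Bigl(3+2\ln\frac\Sigma\stot+o(1)\Bigr)\,,\\
E_N&=2\ln\Bigl(1+\frac{4\sel}\stot\Bigr)\,. \label{pp3}
\end{align}

\subsubsection{Comparison with volume-regularization}

In this model Eq.~\eqref{PS} gives $\tilde S_{\rm EE}=1+\ln(4\sel/\stot)$.
Table~\ref{tab} compares it with Eqs.~\eqref{pp1} and \eqref{pp3}.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c||c|c|}
\hline
$\sqrt s$ [GeV]&$\stot$ [mb]&$\sel$ [mb]&$\tilde S_{\rm EE}$&
$\Delta S^{\rm int}_{\rm EE}$&$E_N$\\ \hline
\phantom{1}1800&\phantom{1}72.1\phantom{0}&16.6\phantom{0}&0.92&$0$&1.31\\
\phantom{1}7000&\phantom{1}98.58&25.43&1.03&$-0.20$&1.42\\
\phantom{1}8000&101.7\phantom{0}&27.1\phantom{0}&1.06&$-0.20$&1.45\\
13000&110.6\phantom{0}&31.0\phantom{0}&1.11&$-0.23$&1.50\\ \hline
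\end{tabular}
\caption{The central values of the cross sections and $\tilde S_{\rm EE}$ are those
listed in Ref.~\cite{PS19}. $\Delta S^{\rm int}_{\rm EE}$ is the change of
Eq.~\eqref{pp1} from its value at 1800 GeV, at fixed $L$.}\label{tab}
\end{table}

At fixed packet size, the entropy of the interacting state is lower at the LHC than at
the Tevatron, because the diffraction peak is narrower. The rise of
$\tilde S_{\rm EE}$ comes from the choice $\Sigma_{\rm eff}=\stot$. That choice would
correspond to packets of hadronic size which grow with the energy.

The negativity, on the other hand, has the properties that Ref.~\cite{PS19} found for
$\tilde S_{\rm EE}$. It is of order one, depends only on $\sel/\stot$, and rises over
this energy range. In this model the two are related by
$E_N=2\ln(1+e^{\tilde S_{\rm EE}-1})$.

\subsubsection{Comparison with the eikonal model at finite size}

Eq.~\eqref{pp3} can be checked independently of Section 2. In the eikonal model the
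collision multiplies the transverse wave function by $1-\Gamma$, where
$\Gamma(\vec b\,)=\CZ e^{-b^2/2B}$ and $\int d^2b\,\Gamma=\stot/2$. Unitarity requires
$\CZ\le2$. For a common real normalized transverse packet $\varphi$, with
$\int\varphi^4=1/\Sigma$, the final state is the operator
\begin{align}
\Psi=|\varphi\rangle\langle\varphi|-\hat\Gamma\,,\qquad
\hat\Gamma(\vx,\vy)=\varphi(\vx)\,\Gamma(\vx-\vy)\,\varphi(\vy)\,.
\end{align}
The operator $\hat\Gamma$ is positive, since $\Gamma$ has a positive Fourier
transform, and its trace is $\CZ$. Assume $\delta\equiv\stot/\Sigma<1$. Young's
inequality gives $\langle\varphi|\hat\Gamma|\varphi\rangle\le\delta/2$. So $\Psi$ has
exactly one positive eigenvalue $\lambda_+$, which lies in $[1-\delta/2,1]$, and
$\|\Psi\|_1=2\lambda_+-\tr\Psi=2\lambda_+-1+\CZ$. Moreover
$1-\delta\le\lambda_+^2\le\tr\Psi^2\le1$, where the last step uses $|1-\Gamma|\le1$.
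Since $S_{\rm RE}(\frac12)=\ln(\|\Psi\|_1^2/\tr\Psi^2)$, we conclude that
\begin{align}
2\ln(1+\CZ-\delta)\le S_{\rm RE}(\tfrac12)\le2\ln(1+\CZ)-\ln(1-\delta)\,.
\end{align}
This reproduces Eq.~\eqref{pp3}. Within the eikonal model, it also bounds the
finite-size correction by a quantity of order $\stot/\Sigma$.

\section{Discussion, conclusion and outlook}

We have computed the entanglement produced in a two-body collision from normalizable
initial states, for which no divergence arises. Our results are the following.
\begin{itemize}
\item[i)] For wide packets, the entanglement spectrum in every two-body channel obeys
the limit law \eqref{law}. It depends on the dynamics only through $d\sigma/d\Omega$.

\item[ii)] The von Neumann entropy of the interacting state is given by
Eq.~\eqref{new}. This derives the functional form proposed in Ref.~\cite{PS19} and
replaces its assumed volume by the computed one \eqref{V}. For spherical Gaussian
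packets and equal masses, $V=e(kL)^2$.

\item[iii)] The entropies of the complete elastic state are given at all orders by
Eqs.~\eqref{Sfull} and \eqref{cases}. The discrepancy noted in Ref.~\cite{PS26} comes
from the choice of state. The area law holds for $\psi_{\rm el}$ at orders
$\alpha>1$, while the logarithmic formula \eqref{Rint} holds for $\psi_{\rm int}$.

\item[iv)] The logarithmic negativity is the only R\'enyi entropy of the complete
elastic state with a finite non-zero plane-wave limit. For equal masses and identical
spherical or Lorentz-contracted Gaussian packets, this limit is
\begin{align}
E_N=2\ln\biggl(1+\int dt\,\sqrt{\frac1{4\pi}\frac{d\sel}{dt}}\,\biggr)\,, \nonumber
\end{align}
and no packets of equal density give less.
\end{itemize}

Result iv) is compatible with the vanishing of the scattering probability. The
scattered wave has of order $L^2$ significant Schmidt coefficients of size $L^{-2}$.
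The sum of their squares tends to zero while their sum stays finite. Accordingly,
$E_N$ is not the entanglement that can be distilled per crossing. That is measured by
$S_{\rm EE}$, which vanishes like $L^{-2}\ln L$.

Our limit is taken at fixed energy, and we have not proved a rate of convergence in
Eq.~\eqref{law} or its uniformity in $s$. The smoothness assumption excludes
thresholds and unscreened Coulomb forces. For the latter the integral $\CZ$ diverges
logarithmically at $t=0$, so a separate analysis is needed. Spin and final states with
more than two particles are natural next steps.

\begin{thebibliography}{99}
\bibitem{PS16} R.~Peschanski and S.~Seki, ``Entanglement entropy of scattering
particles,'' arXiv:1602.00720.
\bibitem{PS19} R.~Peschanski and S.~Seki, ``Evaluation of entanglement entropy in high
energy elastic scattering,'' arXiv:1906.09696.
\bibitem{RM} G.~S.~Ramos and M.~V.~T.~Machado, Phys.\ Rev.\ D {\bf 102} (2020) 034019,
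arXiv:2007.09744.
\bibitem{PS26} R.~Peschanski and S.~Seki, ``Entanglement in elastic and inelastic
two-particle scatterings at high energy,'' arXiv:2601.22502.
\bibitem{SWZ} C.~M.~Sou, Y.~Wang and X.~Zhang, ``Entanglement features in scattering
mediated by heavy particles,'' JHEP {\bf 10} (2025) 003, arXiv:2507.03555.
\bibitem{ZG} Y.-H.~Zheng and J.~Gu, ``Scattering entanglement entropy between one
particle species and the others,'' arXiv:2610.10704.
\bibitem{LY} I.~Low and Z.~Yin, ``An area law for entanglement entropy in particle
scattering,'' arXiv:2405.08056; ``Elastic cross section is entanglement entropy,''
arXiv:2410.22414.
\bibitem{WLC} J.~Wang, C.~K.~Law and M.-C.~Chu, ``Loss of purity by wave packet
scattering at low energies,'' arXiv:quant-ph/0601041.
\bibitem{Weder} R.~Weder, ``Entanglement creation in low-energy scattering,''
arXiv:1109.4005.
\bibitem{HH} N.~L.~Harshman and G.~Hutton, arXiv:0710.5776; N.~L.~Harshman and
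P.~Singh, arXiv:0712.0014.
\bibitem{NVR} A.~Najafian and M.~Van Raamsdonk, ``Entanglement spectrum and Schmidt
mode evolution during two-particle scattering,'' arXiv:2512.02239.
\bibitem{KMS} M.~Kac, W.~L.~Murdock and G.~Szeg\H{o}, ``On the eigen-values of certain
Hermitian forms,'' J.\ Rational Mech.\ Anal.\ {\bf 2} (1953) 767.
\bibitem{VW} G.~Vidal and R.~F.~Werner, ``Computable measure of entanglement,''
Phys.\ Rev.\ A {\bf 65} (2002) 032314.
\end{thebibliography}

\end{document}
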